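\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\en}{\mathrm{e}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ub}[1]{\overline{#1}}
\newcommand{\lb}[1]{\underline{#1}}

\begin{document}
\title{Exact Convex Relaxation of Optimal Power Flow in Hybrid Transmission Grids Without Load Over-Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hotz and Utschick showed that converting one line in every loop of a transmission grid to high-voltage direct current (HVDC) makes the semidefinite relaxation of the optimal power flow problem exact, provided that all lower bounds on the power injections are omitted. In this paper, these bounds are restored. The relaxation is proven to be exact, with a strict power balance at every bus, if each AC island has a uniform $X/R$ ratio, a common upper voltage limit, and compensated shunts, if the loads lie in a natural sector, and if generators and converters can be curtailed. No slack bus and no bound on size or loading are needed. Voltage, angle, generator, and converter limits may bind, and so may current limits outside an explicit set of branches. A second theorem admits unequal $X/R$ ratios, restores the bounds bus by bus, and contains the earlier result. Finally, the problem is shown to become NP-hard if a single branch, bus, load, or generator departs from the conditions of the first theorem.
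\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} optimal power flow (OPF) problem asks for the cheapest dispatch that serves the load within the limits of a grid. It is nonconvex, and a convex relaxation solves it only if the relaxation is \emph{exact}. Hotz and Utschick~\cite{HU16} proposed a hybrid architecture, in which the AC lines outside a spanning tree are converted to HVDC. They proved that every optimizer of the semidefinite relaxation then has rank~1. Their formulation, however, has no lower bounds on the power injections. A load may receive more than its demand and a generator may act as a sink, so that the optimizer need not describe a state in which the grid can be operated. In~\cite{HU18}, they included the lower bounds and proved exactness unless the nodal prices take certain pathological values. These prices are known only once the problem is solved.

The same obstacle is familiar from radial grids, cf. the tutorial~\cite{Low}. The branchwise conditions in~\cite{Bose,SL} cannot accommodate a fixed load. Two-sided limits on active power are treated in~\cite{LTZ} under angle restrictions. Gan \emph{et al.}~\cite{Gan} admit fixed loads, but require a substation with unrestricted injection and upper voltage limits that do not bind, and they do not consider line limits. Nick \emph{et al.}~\cite{Nick} include shunts and current limits at the price of a smaller feasible set; their conditions were recently weakened in~\cite{Liu}. Exactness via graph decomposition and monotonicity in the slack voltage is studied in~\cite{Dai}. A transmission grid, in contrast to a feeder, has many bounded generators, no infinite bus, and upper voltage limits that typically bind. Some condition is unavoidable, as the unrestricted problem is NP-hard even on a star~\cite{LGV}.

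\subsection{Contributions and Outline}

Sections~\ref{sec:model} to~\ref{sec:opf} state the model, which extends that of~\cite{HU16} to several AC islands and general capability sets. Section~\ref{sec:exact} presents two exactness results, whose conditions involve only the problem data. Theorem~\ref{thm:all} restores \emph{all} lower bounds for homogeneous islands, without shrinking the feasible set. Theorem~\ref{thm:some} restores them on a chosen set of buses and permits unequal $X/R$ ratios. If that set is empty, it reduces to the theorem of~\cite{HU16}. Section~\ref{sec:limits} shows that seven minimal departures from Theorem~\ref{thm:all} each lead to NP-hardness, and Section~\ref{sec:conclusion} concludes the paper.

The proofs build on several known ideas. Raising voltages until a common upper limit is met is due to Gan and Low~\cite{GL} and Li \emph{et al.}~\cite{Li}, who treat purely DC networks. The rotation of power coordinates for a uniform $X/R$ ratio, and the resulting monotonicity, are used for the power flow equations in~\cite{DMS}. Following a saved loss along a path is the idea behind condition~C1 of~\cite{Gan}. The hardness proofs adapt the reduction of~\cite{LGV}. The main new step is a balance argument that follows two kinds of surplus through both the AC and the DC branches.

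\subsection{Notation}

The imaginary unit is $\iu$ and $x^\ast$ is the complex conjugate of $x$. The real and imaginary part of a complex power are denoted by $P$ and $Q$. Sums over $j\sim n$ extend over the AC neighbors of bus $n$.

\section{System Model}
\label{sec:model}

\subsection{Architecture}

The grid consists of a set $\mc V$ of buses, AC branches, and directed DC branches. The AC branches form a \emph{forest}, whose components are called \emph{islands}. The architecture of~\cite{HU16} is the case of one island. A DC branch leads from its \emph{rectifier} to its \emph{inverter} at another bus, and the DC branches may form any graph. Removing an AC branch $\{n,j\}$ splits its island into the \emph{side} of $n$ and the side of $j$.

\subsection{Electrical Model}

As in~\cite{HU16}, AC branches are lossy and not capacitive, i.e., the series admittance $y_{nj}=y_{jn}\neq0$ satisfies
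\begin{equation*}
y_{nj}^\ast=|y_{nj}|\,\en^{\iu\varphi_{nj}},\qquad 0\le\varphi_{nj}<\pi/2 .
\end{equation*}
Thus, $\tan\varphi_{nj}$ is the $X/R$ ratio. The shunt admittance $y'_{nj}$ at terminal $n$ satisfies $|y'_{nj}|\le|y_{nj}|$. The \emph{net shunt} $\tilde y_n$ is the sum of all bus and branch shunts at $n$.

Ideal transformers need not be displayed. On a forest, the bus voltages can be multiplied by nonzero constants, one branch at a time, so that the two voltage ratios of each branch agree. The common ratio is then absorbed in the admittances. All data below refer to these normalized voltages $V_n$.

With $v_n=|V_n|^2$ and $W_{nj}=W_{jn}^\ast=V_nV_j^\ast$, the power that enters the series element at $n$ is
\begin{equation}
S_{nj}=y_{nj}^\ast(v_n-W_{nj}).
\end{equation}
A DC branch $l$ with flow $p_l$ and loss factor $\eta_l\in[0,1)$ injects $-p_l+\iu\hat q_l$ at its rectifier and $(1-\eta_l)p_l+\iu\check q_l$ at its inverter. Let $D_n$ be the sum of these injections at bus $n$, and let $S_n$ be its generation minus its load. The power balance reads
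\begin{equation}\label{eq:balance}
\tilde y_n^\ast v_n+\sum_{j\sim n}S_{nj}=S_n+D_n .
\end{equation}

\section{System Constraints}

\subsubsection{Injections}
The injection $S_n$ lies in a closed convex set $\mc S_n\subseteq\mathbb C$. Furthermore, $p_l+\iu\hat q_l\in\hat{\mc C}_l$ and $(1-\eta_l)p_l+\iu\check q_l\in\check{\mc C}_l$, where $\hat{\mc C}_l$ and $\check{\mc C}_l$ are compact convex subsets of $\{P\ge0\}$.

\subsubsection{Voltage Magnitude}
It is required that $\lb V_n^2\le v_n\le\ub V_n^2$, where $0<\lb V_n\le\ub V_n<\infty$.

\subsubsection{Voltage Angle}
$W_{nj}$ lies in the convex cone $\{r\en^{\iu\theta}:r\ge0,\ \theta\in\Theta_{nj}\}$. Here, $\Theta_{nj}=-\Theta_{jn}$ is a closed interval of length less than $\pi$ that contains $0$. After normalization, the angle conditions of~\cite{HU16} yield such intervals.

\subsubsection{Current and Voltage Drop}
An AC branch may be \emph{rated}. Then $v_j/v_n$ may be confined to a closed interval, and the squared current at each terminal $n$,
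\begin{multline}\label{eq:current}
|y_{nj}+y'_{nj}|^2v_n+|y_{nj}|^2v_j\\
-2\real\big((y_{nj}+y'_{nj})\,y_{nj}^\ast W_{nj}\big),
\end{multline}
may be bounded from above.

\section{Optimal Power Flow}
\label{sec:opf}

The objective is a convex function $f$ of the active injections $\real S_n$, $n\in\mc V$, that is strictly increasing in each of them. As the total loss equals $\sum_n\real S_n$, this includes the objective of~\cite{HU16}, which is a generation cost plus a positive multiple of the loss.

The \emph{OPF problem} is to minimize $f$ subject to~\eqref{eq:balance}, the system constraints, and
\begin{equation}\label{eq:tight}
|W_{nj}|^2=v_nv_j\quad\text{on all AC branches}.
\end{equation}
On a forest, bus voltages are recovered from any solution of~\eqref{eq:tight} by traversing each island. The \emph{relaxation} replaces~\eqref{eq:tight} by
\begin{equation}\label{eq:cone}
|W_{nj}|^2\le v_nv_j ,
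\end{equation}
which gives a convex problem with a compact feasible set. It is equivalent to the semidefinite relaxation, since on a forest~\eqref{eq:cone} holds if and only if the partial matrix with entries $v_n$ and $W_{nj}$ has a positive semidefinite completion~\cite{Low}.

A branch is \emph{slack} if~\eqref{eq:cone} is strict. The relaxation is \emph{exact} if no optimizer has a slack branch. For one island, this means that all optimizers of the semidefinite relaxation have rank~1. Exactness implies that the OPF problem is feasible whenever its relaxation is.

\section{Exactness of the Relaxation}
\label{sec:exact}

\subsection{Mathematical Preliminaries}

An island is \emph{homogeneous} if all its branches have the same angle $\varphi\in(0,\pi/2)$. For an isolated bus, any such $\varphi$ may be chosen. Let $c=\cos\varphi$ and $s=\sin\varphi$. For a complex power $S=P+\iu Q$ in this island, define
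\begin{equation}\label{eq:ab}
a(S)=c\,(cP+sQ),\qquad b(S)=s\,(sP-cQ).
\end{equation}
These are orthogonal coordinates with $a(S)+b(S)=P$. They separate the real and imaginary part of $W_{nj}$, as
\begin{equation}\label{eq:abflow}
\begin{aligned}
a(S_{nj})&=c\,|y_{nj}|\,(v_n-\real W_{nj}),\\
b(S_{nj})&=s\,|y_{nj}|\imag W_{nj}.
\end{aligned}
\end{equation}

\begin{definition}\label{def:curtail}
A nonempty compact convex set $\mc C\subset\{P\ge0\}$ is \emph{curtailable} if
\begin{enumerate}
\item[(i)] $P+\iu Q\in\mc C$ implies $P\in\mc C$ and $\iu Q\in\mc C$, and
\item[(ii)] at every point of $\mc C$ with $P>0$, each of the coordinates $a$ and $b$ that is positive can be decreased slightly, with the other one fixed, without leaving $\mc C$.
\end{enumerate}
\end{definition}

The set $\{0\}$, a condenser $\iu[\lb Q,\ub Q]$ with $\lb Q\le0\le\ub Q$, and the half-disk $\{P\ge0,\ |S|\le\ub S\}$ of a voltage source converter are curtailable. So is the generator capability set
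\begin{equation}\label{eq:gen}
0\le P\le\ub P,\quad |S|\le\ub S,\quad \lb Q\le Q\le\ub Q-P\cot\varphi ,
\end{equation}
if $-\lb Q$ and $\ub Q$ are at least $\ub P\cot\varphi$. Indeed, both moves in~(ii) decrease $P$ and $|S|$, neither increases $Q+P\cot\varphi=a/(cs)$, and $Q$ decreases only where $Q>-P\cot\varphi\ge\lb Q$.

\begin{definition}
Bus $n$ is \emph{supporting} if $a(S_n+D_n)>0$ for some admissible $S_n$ and $D_n$. An AC branch is \emph{inner} if each of its two sides contains a supporting bus other than the terminal of the branch.
\end{definition}

In particular, a branch that ends in a leaf, or that has only nonsupporting buses on one side, is not inner.

\subsection{Lower Bounds at All Buses}

\begin{theorem}\label{thm:all}
The relaxation is exact under the following conditions.
\begin{enumerate}
\item[(H1)] Each island is homogeneous and its buses have the same upper voltage limit. All net shunts vanish and all $\Theta_{nj}$ lie in $(-\pi/2,\pi/2)$.
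\item[(H2)] $\mc S_n=\mc G_n-L_n$, where the fixed load $L_n$ satisfies $a(L_n)\ge0$ and $b(L_n)\ge0$. The generator sets $\mc G_n$ and the converter sets $\hat{\mc C}_l$, $\check{\mc C}_l$ are curtailable.
\item[(H3)] Rated branches are not inner, have no shunts, and admit the ratio $v_j/v_n=1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{apx:all}.
\end{IEEEproof}

Every load is thus served exactly and every generator stays within its capability set. For $X/R=10$, (H2) admits all power factors from $0.996$ leading to $0.1$ lagging. Different islands may have different $X/R$ ratios. Hence, unequal ratios and rated inner branches can always be removed by converting further lines to HVDC.

\begin{remark}
Limits on $|b(S_{nj})|$ may be added on \emph{all} branches. They are linear bounds on $|\imag W_{nj}|$, which no step of the proof increases. For a large $X/R$ ratio, $b(S_{nj})$ is close to the active power flow.
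\end{remark}

\subsection{Lower Bounds at Selected Buses}

The second result does not require homogeneity. It involves a set $\mc A\subseteq\mc V$, thought of as the buses without lower bounds, and an interval $\Psi\subset[0,\pi/2)$ of directions.

\begin{definition}
An injection $S\in\mc S_n$ is \emph{reducible} if, for every $\psi\in\Psi$, $S-\varepsilon\en^{\iu\psi}\in\mc S_n$ for all small $\varepsilon>0$.
\end{definition}

If $\mc S_n$ has only upper bounds on $P$ and $Q$, all its points are reducible, whereas a fixed load is not. Irreducible injections must avoid the open Gershgorin disk
\begin{equation*}
\mc B_n=\Big\{S:\ \Big|S-\ub V_n^2\sum_{j\sim n}y_{nj}^\ast\Big|<\ub V_n\sum_{j\sim n}|y_{nj}|\,\ub V_j\Big\}.
\end{equation*}

Fix $\mu>2$ with $\mu>2\ub V_n/\lb V_j$ for all AC neighbors $n,j$, and let
\begin{equation}\label{eq:h}
h(\chi)=\arcsin(\mu\sin\chi)-\chi,\quad|\chi|\le\arcsin(1/\mu).
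\end{equation}
For an AC path $n_0,\ldots,n_r$ whose branches have the angles $\varphi_1,\ldots,\varphi_r$, the \emph{transported directions} are
\begin{equation}\label{eq:psi}
\psi_1=\varphi_1,\qquad\psi_i=\varphi_i+h(\psi_{i-1}-\varphi_i).
\end{equation}

\begin{theorem}\label{thm:some}
The relaxation is exact if there are a set $\mc A$ and an interval $\Psi$ with the following properties.
\begin{enumerate}
\item[(A1)] For $n\in\mc A$, all points of $\mc S_n$ are reducible.
\item[(A2)] For $n\notin\mc A$, the net shunt vanishes, no incident branch is rated, and $S+D_n\notin\mc B_n$ for all irreducible $S\in\mc S_n$ and all admissible $D_n$.
\item[(A3)] On every AC path with $n_1,\ldots,n_{r-1}\notin\mc A$, the directions~\eqref{eq:psi} are defined and satisfy $\psi_i\in\Psi$ and $\psi_i-\varphi_i\in\Theta_{n_in_{i-1}}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{apx:some}.
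\end{IEEEproof}

For $\mc A=\mc V$, (A2) is void and (A3) holds with $\Psi=[0,\max\varphi_{nj}]$. This is the theorem of~\cite{HU16} for positive lower voltage limits, here without its strict feasibility assumption.

As $h(0)=0$, (A3) also holds with this $\Psi$, for paths of any length, if the branches at each bus outside $\mc A$ have a common angle. If, in addition, the upper voltage limits agree, then $\mc B_n$ lies in the half-plane $\{a>0\}$, and every fixed load with $a(L_n)\ge0$ and $D_n=0$ avoids it. For unequal angles, the following bound applies.

\begin{corollary}
Let all $\varphi_{nj}\in[\varphi_-,\varphi_+]$, and let no AC path contain more than $K$ consecutive buses outside $\mc A$. Put $d_0=\varphi_+-\varphi_-$ and $d_i=h(d_{i-1})$. If $d_K$ is defined, $[-d_K,d_K]\subseteq\Theta_{nj}$ on all branches, and $[\varphi_+-d_K,\varphi_-+d_K]\subseteq\Psi$, then (A3) holds.
\end{corollary}
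\begin{IEEEproof}
The function $h$ is odd and $h'\ge\mu-1>1$. Thus, $\varphi+h(\psi-\varphi)$ increases in $\psi$ and decreases in $\varphi$. By induction, $\psi_{i+1}\in[\varphi_+-d_i,\varphi_-+d_i]$, and therefore $|\psi_{i+1}-\varphi_{i+1}|\le d_i\le d_K$.
\end{IEEEproof}

For example, let $X/R\in[8,12]$ and let the voltage range be $[0.95,1.05]$, so that $\mu=2.22$ is admissible. Then $d_0\approx2.36^\circ$ and $d_5<6.6^\circ$. Hence, $K=5$ is permitted with $\Psi=[78^\circ,89.5^\circ]$, if angle differences of $\pm7^\circ$ are allowed. A fixed load $L_n$ avoids $\mc B_n$ if its component in the direction of $\sum_jy_{nj}^\ast$ is at least $(1-\cos(d_0/2))\ub V_n^2\sum_j|y_{nj}|$, and the first factor is below $2.2\cdot10^{-4}$.

\begin{remark}
In both theorems, ratings on further branches do no harm at an optimizer where they are inactive. By convexity, such a point remains optimal when they are deleted.
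\end{remark}

\section{Limits of Exactness}
\label{sec:limits}

Ideally, the lower bounds would be restored without any condition. The following theorem shows that one exceptional element already precludes this.

\begin{theorem}\label{thm:hard}
Fix $\varphi\in(0,\pi/2)$ with rational sine and cosine. Consider grids with one island that satisfy (H1) to (H3), apart from just one of these exceptions:
\begin{enumerate}
\item one load violates (H2), as in~\cite{LGV};
\item one bus has a shunt capacitor;
\item one generator has a fixed positive output;
\item one bus has a smaller upper voltage limit;
\item one branch has a different angle, which may be arbitrarily close to $\varphi$;
\item one inner branch has a current limit;
\item one generator has a rectangular capability set.
\end{enumerate}
In each case, deciding feasibility of the OPF problem is NP-hard, and there are infeasible instances whose relaxation is feasible.
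\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{apx:hard}.
\end{IEEEproof}

Case~7 explains the sloped upper edge in~\eqref{eq:gen}. In cases~1 to~6, the proof uses the lower bounds of one bus only. In particular, case~6 shows that the restriction on ratings in (A2) cannot be dropped.

\begin{remark}
The disk in (A2) is sharp in the following sense. Let $n$ be the center of a homogeneous star, let $r$ be the radius of $\mc B_n$, and let its injection be fixed at $\ub V_n^2\sum_jy_{nj}^\ast-\en^{\iu\varphi}z$, with $|z|<r$ and $\real z>0$. This is an arbitrary point in the half of $\mc B_n$ that faces the direction $-\en^{\iu\varphi}$. Fix all voltage magnitudes at their upper limits, leave the injections of the leaves unrestricted, and let $\Theta_{nj}$ be the interval between $0$ and $\arg z$. The balance at $n$ reads $\sum_j|y_{nj}|W_{nj}=z$, and $W_{nj}=\ub V_n\ub V_jz/r$ is feasible in the relaxation. Under~\eqref{eq:tight}, however, all $W_{nj}$ would have to have the argument of $z$, which gives $|z|=r$.
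\end{remark}

\section{Conclusion}
\label{sec:conclusion}

In this paper, the exactness of the semidefinite relaxation for the hybrid architecture was extended to OPF problems with lower bounds on the power injections. For homogeneous islands with curtailable sources, no over-satisfaction is needed at any bus. For other grids, the bounds can be restored bus by bus under explicit conditions. The hardness results show that a theorem for arbitrary data does not exist.

These hardness results concern the worst case and rely on tight voltage limits. Both exactness theorems require the line charging at buses with lower bounds to be compensated, and (A3) is not claimed to be necessary. It remains open which margins on loads and limits would suffice to admit uncompensated charging.

\appendices

\section{Proof of Theorem~\ref{thm:all}}
\label{apx:all}

Generators, rectifiers, and inverters are called \emph{units}. The quantity $N_n=S_n+D_n$ is the sum of the injections of the units at $n$ minus $L_n$. At each bus, $a$, $b$, $c$, and $s$ refer to its island.

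\subsection{An Auxiliary Problem}

The variables of the auxiliary problem are the $v_n$, the injections of the units, and real numbers $t_{nj}=-t_{jn}$. Put
\begin{equation*}
R_{nj}=\sqrt{v_nv_j-t_{nj}^2},\qquad W_{nj}=R_{nj}+\iu t_{nj}.
\end{equation*}
The objective and all system constraints are retained. The balance~\eqref{eq:balance} is replaced by nonnegativity of the two \emph{surpluses}
\begin{align}
\sigma_n&=a(N_n)-c\sum_{j\sim n}|y_{nj}|\,(v_n-R_{nj}),\label{eq:sigma}\\
\tau_n&=b(N_n)-s\sum_{j\sim n}|y_{nj}|\,t_{nj}.\label{eq:tau}
\end{align}
With $\Theta_{nj}=[\lb\theta,\ub\theta]\ni0$, the angle limit reads
\begin{equation*}
\sqrt{v_nv_j}\,\sin\lb\theta\le t_{nj}\le\sqrt{v_nv_j}\,\sin\ub\theta .
\end{equation*}
The squared current of a rated branch is $|y_{nj}|^2(v_n+v_j-2R_{nj})$. As $R_{nj}$ and $\sqrt{v_nv_j}$ are concave, the auxiliary problem is convex, and its feasible set is compact. Three changes on a branch are used below.
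\begin{enumerate}
\item[(M1)] Moving $t_{nj}\neq0$ toward zero increases $R_{nj}$ and preserves all branch limits.
\item[(M2)] Adding $\varepsilon>0$ to both $v_n$ and $v_j$ increases $R_{nj}$ by at least $\varepsilon$, since $v_n+v_j\ge2R_{nj}$. It moves $v_j/v_n$ toward~$1$ and preserves all branch limits.
\item[(M3)] Raising only $v_n$ increases $R_{nj}$ and preserves the angle limit. If $v_n<v_j$, a small increase also preserves the rating, because $v_j/v_n$ moves toward $1$ and $v_n+v_j-2R_{nj}$ has the derivative $1-v_j/R_{nj}<0$.
\end{enumerate}

A feasible point of the relaxation yields a feasible point of the auxiliary problem with the same objective value via $t_{nj}=\imag W_{nj}$. This replaces $\real W_{nj}\ge0$ by $R_{nj}\ge\real W_{nj}$, which violates no limit. By~\eqref{eq:abflow}, $\tau_n=0$ and $\sigma_n\ge0$, with $\sigma_n>0$ at the terminals of a slack branch. Conversely, a point without surplus is feasible in the OPF problem.

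It therefore suffices to show that \emph{no optimizer of the auxiliary problem has a surplus}. The three problems then have the same optimal value. Consequently, every optimizer of the relaxation is mapped to an optimizer of the auxiliary problem and has no slack branch.

\subsection{Propagation of Surplus}

Let $\mc U_a$ be the set of buses with $\sigma_n>0$ at some optimizer, let $\mc U_b$ be the corresponding set for $\tau_n$, and let $\mc U=\mc U_a\cap\mc U_b$. Since $\sigma_n$ and $\tau_n$ are concave, an average of optimizers is an optimizer at which all these surpluses are positive simultaneously. This point is fixed from now on.

A sufficiently small change may consume $\sigma_n$ on $\mc U_a$ and $\tau_n$ on $\mc U_b$. If it is otherwise feasible and raises no generator's active power, it leads to another optimizer. Thus, it can neither lower a generator's active power nor create a surplus outside the respective set.

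\begin{lemma}\label{lem:prop}
The following statements hold.
\begin{enumerate}
\item[(a)] Units at buses in $\mc U_a\setminus\mc U$ have $Q\le0$. Units at buses in $\mc U_b\setminus\mc U$ have $Q\ge0$.
\item[(b)] If $n\in\mc U_b$ and $t_{jn}>0$, then $j,n\in\mc U$.
\item[(c)] Let a unit at bus $n$ inject $X$ with $\real X>0$. Suppose that $n\in\mc U$, or $n\in\mc U_a$ and $a(X)>0$, or $n\in\mc U_b$ and $b(X)>0$. Then the unit is an inverter whose rectifier is at a bus in $\mc U$.
\item[(d)] If $n\in\mc U_a$ and its neighbor $j$ is not in $\mc U_a$, then $v_n\ge R_{nj}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) By Definition~\ref{def:curtail}(i) and convexity, $Q$ can be moved toward zero at fixed $P$. By~\eqref{eq:ab}, lowering $Q$ consumes $\sigma_n$ and creates $\tau_n$, and raising $Q$ does the opposite.

(b) Decrease $t_{jn}$ as in (M1). This consumes only $\tau_n$, and it increases $\tau_j$, $\sigma_j$, and $\sigma_n$.

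(c) The unit is a generator or an inverter. Its active power can be lowered using only the available surplus. In the first case this is done at fixed $Q$, by Definition~\ref{def:curtail}(i). In the other two cases it is done by~(ii), recalling that $P=a+b$. For a generator, this contradicts optimality. For an inverter, the rectifier draws less active power, and by~(i) it may keep its reactive power. This increases both surpluses at the bus of the rectifier.

(d) First, consider any AC neighbors $m,m'$ such that the side of $m'$ contains no supporting bus. Sum~\eqref{eq:sigma} over this side. Each branch within the side contributes a nonpositive amount, as $R$ is at most the mean of its two values of $v$. Hence, $v_{m'}\le R_{mm'}\le\sqrt{v_mv_{m'}}$, i.e.,
\begin{equation}\label{eq:mono}
v_{m'}\le v_m .
\end{equation}

Now suppose that $v_n<R_{nj}$. Then $v_n<v_j$ and, by~\eqref{eq:mono}, the side of $j$ contains a supporting bus. Let $\{n,m\}$ be a rated branch with $v_m\le v_n$, so that $m\neq j$. Its side of $n$ contains that supporting bus, which is different from $n$. As the branch is not inner, its side of $m$ contains no supporting bus except possibly $m$. Applying~\eqref{eq:mono} outward from $m$ shows that $v\le v_m\le v_n$ throughout this side.

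Let $\mc T$ consist of $n$ and all these sides. On $\mc T$, $v\le v_n<v_j$, so that no bus of $\mc T$ is at the common upper limit. Add a small $\varepsilon>0$ to $v$ on $\mc T$. By (M2), the branches within $\mc T$ remain feasible and reduce no surplus. Every other branch that meets $\mc T$ is incident to $n$ and, if it is rated, leads to a bus with a higher voltage. It remains feasible by (M3). Therefore, only $\sigma_n$ is consumed. As $j\notin\mc T$ and $R_{nj}$ increases, $\sigma_j$ becomes positive, which contradicts $j\notin\mc U_a$.
\end{IEEEproof}

\subsection{Balance of Surplus}

Suppose that $\mc U_a\neq\emptyset$, and sum~\eqref{eq:sigma} over $\mc U_a$. The branches within $\mc U_a$ contribute nonpositive amounts, and by Lemma~\ref{lem:prop}(d) so do the branches that leave it. Thus,
\begin{equation}\label{eq:pos}
\sum_{n\in\mc U_a}a(N_n)>0 .
\end{equation}

Let $E\ge0$ be the active power delivered by the DC branches that lead from $\mc U$ to $\mc U_a\setminus\mc U$. By Lemma~\ref{lem:prop}(c), the generators in $\mc U$ produce no active power, and every inverter in $\mc U$ with a positive flow is fed from $\mc U$. Loads and DC losses are nonnegative, so that $\sum_{\mc U}\real N_n\le-E$. By Lemma~\ref{lem:prop}(b), $t_{nj}\ge0$ on all branches that leave $\mc U$. Summing~\eqref{eq:tau} over $\mc U$ thus gives $\sum_{\mc U}b(N_n)\ge0$. As $a=P-b$, it follows that
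\begin{equation}\label{eq:U}
\sum_{n\in\mc U}a(N_n)\le-E .
\end{equation}

At a bus in $\mc U_a\setminus\mc U$, Lemma~\ref{lem:prop}(a) shows that the injection $X$ of every unit satisfies $a(X)\le c^2\real X$. If $a(X)>0$, then $\real X>0$, and by Lemma~\ref{lem:prop}(c) the unit is an inverter fed from $\mc U$. With $a(L_n)\ge0$, this yields
\begin{equation}\label{eq:Ua}
\sum_{n\in\mc U_a\setminus\mc U}a(N_n)\le E .
\end{equation}
The sum of~\eqref{eq:U} and~\eqref{eq:Ua} contradicts~\eqref{eq:pos}. Hence, $\mc U_a$ and $\mc U$ are empty.

Finally, suppose that $n\in\mc U_b$. By Lemma~\ref{lem:prop}(b), $t_{nj}\ge0$ for all $j\sim n$, and thus $b(N_n)\ge\tau_n>0$. Since $b(L_n)\ge0$, some unit at $n$ has $b(X)>0$. By Lemma~\ref{lem:prop}(a), it has $Q\ge0$ and therefore $P>0$. Lemma~\ref{lem:prop}(c) then implies $\mc U\neq\emptyset$, a contradiction. Hence, $\mc U_b$ is empty as well, which completes the proof.

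\section{Proof of Theorem~\ref{thm:some}}
\label{apx:some}

Suppose that an optimizer has a slack branch $k$. A feasible direction of descent is constructed within the island of $k$, while all DC variables are kept fixed. A bus is called a \emph{sink} if it is in $\mc A$ or at its upper voltage limit.

It may be assumed that the island contains a sink. Otherwise, it has no net shunts and no rated branches. Add the same $\varepsilon>0$ to all its $v_n$ and $W_{nj}$. This leaves all flows unchanged, preserves the angle limits, and increases $v_nv_j-|W_{nj}|^2$ by
\begin{equation}\label{eq:shift}
\varepsilon\,(v_n+v_j-2\real W_{nj})\ge0 .
\end{equation}
Thus, $\varepsilon$ can be increased until a bus reaches its limit.

\subsection{Construction of the Direction}

Regard the two terminals of $k$ as the roots of their sides. Explore both sides outward from the roots, but not beyond sinks. The explored buses that are not sinks are called \emph{passed}. At least one sink is explored. For an explored bus $n$, let $\psi_n$ be the last direction~\eqref{eq:psi} on the path that starts with $k$ and ends at $n$. By (A3), $\psi_n\in\Psi$.

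Let $n$ be passed and let $j$ be a child of $n$. Put $\chi=\psi_n-\varphi_{nj}$ and $\chi_j=h(\chi)=\psi_j-\varphi_{nj}$. By~\eqref{eq:h}, the number $(\mu-\en^{-\iu\chi_j})\en^{-\iu\chi}$ is real. It is positive, since $\mu\cos\chi\ge\sqrt{\mu^2-1}>1$. Hence,
\begin{equation}\label{eq:lambda}
\mu-\en^{-\iu\chi_j}=\lambda_j\en^{\iu\chi}\quad\text{with}\quad\lambda_j>0 .
\end{equation}
Working toward the roots, define $\kappa_n=\infty$ for a sink and
\begin{equation}\label{eq:kappa}
\kappa_n=\sum_{j\text{ child of }n}\frac{|y_{nj}|\,\lambda_j}{\mu+|y_{nj}|/\kappa_j}
\end{equation}
for a passed bus, with $1/0=\infty$ and $1/\infty=0$.

The direction is now defined outward from $k$. Let $y_k$ be the series admittance of $k$. Put $\delta W_k=1$ and $\delta v_n=|y_k|/(|y_k|+\kappa_n)$ at both roots. For a child $j$ of a passed bus $n$, put
\begin{gather*}
\alpha_j=\frac{\delta v_n}{\mu+|y_{nj}|/\kappa_j},\qquad \delta v_j=\delta v_n-\mu\alpha_j,\\
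\delta W_{nj}=\alpha_j\en^{-\iu\chi_j}+\delta v_j .
\end{gather*}
All other entries are zero. Note that $\delta v=0$ at sinks and $\delta v>0$ at passed buses. By~\eqref{eq:lambda}, the flows change by
\begin{equation}\label{eq:dS}
\delta S_{nj}=|y_{nj}|\alpha_j\lambda_j\en^{\iu\psi_n},\qquad
\delta S_{jn}=-|y_{nj}|\alpha_j\en^{\iu\psi_j}.
\end{equation}
At a root $n$, the flow into $k$ changes by $-|y_k|(1-\delta v_n)\en^{\iu\psi_n}$.

\subsection{Feasibility and Descent}

Consider a small positive step in this direction.

\emph{Passed buses:} By~\eqref{eq:kappa} and~\eqref{eq:dS}, the total flow from a passed bus $n$ to its children changes by $\kappa_n\delta v_n\en^{\iu\psi_n}$. The flow into the branch through which $n$ was reached changes by the negative of this amount. Indeed, $|y_k|(1-\delta v_n)=\kappa_n\delta v_n$ at a passed root, and $|y_{nj}|\alpha_j=\kappa_j\delta v_j$ at a passed child $j$. As the net shunt vanishes, $S_n$ is unchanged. The voltage limits hold because $n$ is below its upper limit.

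\emph{Sinks:} At an explored sink $j$, $S_j$ changes by a negative multiple of $\en^{\iu\psi_j}$. This is admissible if $S_j$ is reducible, which holds for $j\in\mc A$. Otherwise, $v_j=\ub V_j^2$. The branch through which $j$ was reached is either slack or comes from a bus below its upper limit. Therefore, $|W_{jm}|\le\ub V_j\ub V_m$ for all $m\sim j$, with at least one strict inequality. By~\eqref{eq:balance}, $S_j+D_j\in\mc B_j$, and $S_j$ is reducible by (A2).

\emph{Constraint~\eqref{eq:cone}:} Branch $k$ remains slack. On a branch to a child $j$ with $\alpha_j=0$, \eqref{eq:shift} applies. If $\alpha_j>0$, the derivative of $v_nv_j-|W_{nj}|^2$ is at least
\begin{equation*}
\alpha_j\big(\mu v_j-2\sqrt{v_nv_j}\big)+\delta v_j\big(v_n+v_j-2\real W_{nj}\big),
\end{equation*}
which is positive by the choice of $\mu$.

\emph{Angle limits:} By (A3), $-\chi_j\in\Theta_{nj}$, and $0\in\Theta_{nj}$. Hence, every $\delta W_{nj}$ lies in the convex cone that constrains $W_{nj}$.

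\emph{Ratings:} Both terminals of a rated branch are in $\mc A$. Their voltages are unchanged, and the branch is affected only if it is $k$. In that case, \eqref{eq:current} has the derivative $-2\real((y_{nj}+y'_{nj})y_{nj}^\ast)$, which is nonpositive since $|y'_{nj}|\le|y_{nj}|$.

The step is thus feasible. As $\cos\psi_j>0$, it lowers the active injection at every explored sink and changes no other injection. This decreases $f$ and contradicts optimality.

\section{Proof of Theorem~\ref{thm:hard}}
\label{apx:hard}

The reduction is from the subset sum problem, with positive integers $w_1,\ldots,w_M$ and a target $T$. Let $w=\sum_mw_m\ge2$ and $1\le T\le w$. Fix a small $\Delta>0$ with rational sine and cosine such that $\Delta\le\min\{\varphi/2,\pi/2-\varphi\}$ and $\cos\Delta\ge0.975$. As observed in~\cite{LGV}, the equation
\begin{equation}\label{eq:ss}
\sum_{m}w_m\big(1-\en^{-\iu\theta_m}\big)=T\big(1-\en^{-\iu\Delta}\big)
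\end{equation}
has a solution with all $\theta_m\in[0,\Delta]$ if and only if a subset of the $w_m$ sums to $T$. To see this, multiply~\eqref{eq:ss} by $\en^{-\iu(\pi-\Delta)/2}$ and take imaginary parts. This gives
\begin{equation*}
\sum_mw_m\sin(\theta_m/2)\sin((\Delta-\theta_m)/2)=0,
\end{equation*}
which forces $\theta_m\in\{0,\Delta\}$.

All instances contain a star with center $0$ and leaves $m=1,\ldots,M$, where $y_{0m}^\ast=w_m\en^{\iu\varphi}$. Unless stated otherwise, voltage magnitudes are fixed at $1$, angle ranges are $[-\Delta,\Delta]$, and buses have no load and no generator. The half-disks and condensers below are chosen so large that their size is no restriction.

In cases~1 to~6, each leaf has a half-disk generator and $\theta_m=\arg W_{m0}$ is restricted to $[0,\Delta]$. If $|V_0|=u\le1$, leaf $m$ injects $w_m\en^{\iu\varphi}(1-u\en^{\iu\theta_m})$. This is admissible, as both coordinates~\eqref{eq:ab} are nonnegative. The center receives $\en^{\iu\varphi}\sum_mw_m(u\en^{-\iu\theta_m}-u^2)$ from the leaves. Hence, \eqref{eq:ss} holds if and only if it receives
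\begin{equation*}
Z_u=\en^{\iu\varphi}u\big(w-T+T\en^{-\iu\Delta}-uw\big).
\end{equation*}
Note that $\real Z_1>0$, $\imag Z_1<0$, $b(Z_u)\ge0$, and $a(Z_u)\ge cuw(\cos\Delta-u)$. It remains to force the center to take exactly $Z_u$.

\emph{Case 1:} Put $L_0=Z_1$.

\emph{Case 2:} Put $L_0=\real Z_1$ and add a capacitor with susceptance $-\imag Z_1$ at the center.

\emph{Case 3:} Add a generator with a fixed real output $G$ at the center and put $L_0=Z_1+G$. For large $G$, this load satisfies (H2).

\emph{Case 4:} Put $\lb V_0=\ub V_0=0.95$ and $L_0=Z_{0.95}$.

\emph{Case 5:} Attach a bus $F$ to the center via $y_{0F}^\ast=T\en^{\iu\varphi'}$, where $\varphi'=\varphi-\Delta$, and restrict $\vartheta=\arg W_{0F}$ to $[0,\Delta]$. Bus $F$ receives the active power $T(\cos(\varphi'-\vartheta)-\cos\varphi')$, which is strictly increasing in $\vartheta$. Give $F$ a condenser and the active load that corresponds to $\vartheta=\Delta$. This forces $S_{0F}=T\en^{\iu\varphi'}(1-\en^{\iu\Delta})=Z_1$.

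\emph{Case 6:} Attach a path $0$--$C$--$B$, both of whose branches have $y^\ast=\en^{\iu\varphi}$. Bus $B$ has a half-disk generator, $L_C=0.135\,\en^{\iu\varphi}$, $|V_C|\in[0.9,1]$, and $|V_0|\in[0.95,1]$. The current on the inner branch $\{0,C\}$ is limited to $0.05$. The balance at $C$ gives
\begin{align*}
0.135&=\real\big(V_C(V_0-V_C)^\ast+V_C(V_B-V_C)^\ast\big)\\
&\le|V_C|\,(1.05-|V_C|)\le0.135 .
\end{align*}
Thus, $V_0$, $V_C$, and $V_B$ are in phase, with $|V_C|=0.9$ and $|V_0|=0.95$. This state is admissible and has $S_{0C}=0.0475\,\en^{\iu\varphi}$. Put $L_0=Z_{0.95}-0.0475\,\en^{\iu\varphi}$, which satisfies (H2) because $w(\cos\Delta-0.95)\ge0.05$.

\emph{Case 7:} Here, the center and the leaves have condensers, and $\theta_m=\arg W_{0m}\in[0,\Delta]$. The center sends the active power $w_mg_+(\theta_m)$ and leaf $m$ receives $w_mg_-(\theta_m)\ge0$, where
\begin{equation*}
g_+(\theta)=\cos\varphi-\cos(\varphi+\theta),\quad g_-(\theta)=\cos(\varphi-\theta)-\cos\varphi .
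\end{equation*}
Leaf~$1$ has the active load $Tg_-(\Delta)$, and every other leaf feeds it through a lossless DC branch with half-disk converters. The leaves can be balanced if and only if
\begin{equation}\label{eq:g1}
\textstyle\sum_mw_mg_-(\theta_m)=Tg_-(\Delta).
\end{equation}
Attach a bus $F$ to the center via $y_{0F}^\ast=\gamma\en^{\iu\varphi}$, where $\gamma=Tg_+(\Delta)/g_-(\Delta)$, and restrict $\vartheta=\arg W_{F0}$ to $[0,\Delta]$. Its generator has the set $[0,\ub P]+\iu[-1,1]$ with large $\ub P$, and
\begin{equation*}
L_F=(\cot\varphi+\iu)\big(1+\gamma\sin(\varphi+\Delta)-\gamma\sin\varphi\big).
\end{equation*}
The net reactive injection of $F$ is $\gamma(\sin\varphi-\sin(\varphi+\vartheta))$, so that the upper reactive limit forces $\vartheta=\Delta$. The center then receives the active power $\gamma g_-(\Delta)$, and its balance reads
\begin{equation}\label{eq:g2}
\textstyle\sum_mw_mg_+(\theta_m)=Tg_+(\Delta).
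\end{equation}
As $g_++g_-=2s\sin\theta$ and $g_+-g_-=2c(1-\cos\theta)$, the pair~\eqref{eq:g1}, \eqref{eq:g2} is equivalent to~\eqref{eq:ss}.

In every case, the instance is described by rational numbers of polynomial size and is feasible if and only if~\eqref{eq:ss} is solvable. Its relaxation is always feasible, as is seen by replacing each $\en^{\iu\theta_m}$ by $1-T/w+(T/w)\en^{\iu\Delta}$. This completes the proof.

\end{document}
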